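\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of uniform convergence for a tumor model]{A short proof of uniform convergence in the incompressible limit of a tumor model with Brinkman's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Turanova showed that, in the incompressible limit of the viscous tumor model of Perthame and Vauchelet, the pressure and the density converge locally uniformly away from the free boundary. We give a short proof of their theorem. Along a trajectory the pressure solves a scalar ODE, and this forces the limiting error in the velocity potential to be at most a fixed fraction of itself. No barriers, comparison theorem, or uniform estimates on time derivatives are needed. We also determine exactly when the potential converges up to the initial time.
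\end{abstract}
\maketitle

\section{Introduction}

In the model of Perthame and Vauchelet \cite{PV}, the density $n_k\geq 0$ of tumor cells, the pressure $p_k$ and the velocity potential $W_k$ are related on $Q:=\rr^d\times[0,\infty)$ by
\begin{equation}\label{model}
\begin{cases}
\partial_t n_k-\diver(n_kDW_k)=n_kG(p_k),\\
-\nu\Delta W_k+W_k=p_k,
\end{cases}
\qquad p_k=\frac{k}{k-1}\,n_k^{k-1}.
\end{equation}
Here $k>2$, the viscosity $\nu>0$ is fixed, and the growth rate satisfies
\begin{equation}\label{G}
G\in C^1(\rr),\qquad G'\leq-\bar\alpha<0,\qquad G(P_M)=0\ \text{ for some }P_M>0.
\end{equation}

We are concerned with the incompressible limit $k\to\infty$. For Darcy's law, $\nu=0$, this limit is a Hele-Shaw problem \cite{PQV}. For Brinkman's law, $\nu>0$, convergence in $L^1_{loc}$ was obtained in \cite{PV} through a kinetic formulation. Kim and Turanova \cite{KT} then proved locally uniform convergence away from the free boundary, across which the limiting pressure jumps. Later work treats two species \cite{DS,DPSV} and the joint limit $k\to\infty$, $\nu\to0$ \cite{DJK}, by compactness and energy methods in Lebesgue spaces. The purpose of this note is to prove the theorem of \cite{KT} by elementary means.

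\subsection*{Heuristics}
Put $F=Id-\nu G$ and $H=F^{-1}$. By \eqref{G}, $H$ is increasing on $\rr$, and
\begin{equation}\label{H}
H(0)>0,\qquad H(P_M)=P_M,\qquad 0<H'\leq\theta:=\frac1{1+\nu\bar\alpha}<1.
\end{equation}
For smooth solutions, the chain rule turns the first equation of \eqref{model} into
\begin{equation}\label{pressure}
\partial_tp_k-Dp_k\cdot DW_k=\lambda_k\,p_k\,\big(W_k-F(p_k)\big),\qquad\lambda_k:=\frac{k-1}{\nu}.
\end{equation}
Follow a particle that moves with velocity $-DW_k$. If its pressure starts at zero, it stays there. Otherwise its pressure is driven to $H(W_k)$ on the time scale $1/k$, and its density is close to $1$. This suggests the limiting system
\begin{equation}\label{system}
\begin{cases}
-\nu\Delta W_\infty+W_\infty=p_\infty,\\
p_\infty=H(W_\infty)\chi_{\{n_\infty>0\}},\qquad n_\infty=\chi_{\{n_\infty>0\}},\\
\partial_tn_\infty-Dn_\infty\cdot DW_\infty=0.
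\end{cases}
\end{equation}
As in \cite{KT}, the last equation is meant in the viscosity sense, which is recalled in Section \ref{sec:main}.

\subsection*{Initial data}
As in \cite{KT}, let $\Omega_0\subset\rr^d$ be compact with $|\partial\Omega_0|=0$, and take as data for \eqref{system}
\begin{equation}\label{limitdata}
n^0_\infty=\chi_{\Omega_0},\qquad p^0_\infty=H(W^0_\infty)\chi_{\Omega_0},\qquad-\nu\Delta W^0_\infty+W_\infty^0=p^0_\infty.
\end{equation}
These relations have exactly one bounded solution (Lemma \ref{lem:limit}). For $p_k^0:=p_k(\cdot,0)$ we assume:
\begin{itemize}
\item[(I1)] $0\leq p_k^0\leq P$, for a constant $P\geq P_M$ independent of $k$;
\item[(I2)] every interior point of $\Omega_0$ has a neighborhood $U$ with $\liminf_k\inf_Up_k^0>0$;
\item[(I3)] every point outside $\Omega_0$ has a neighborhood on which $p_k^0=0$ for all large $k$.
\end{itemize}
Condition (I1), with $P=P_M$, is a standing assumption of \cite{PV} and enters \cite{KT} through Lemma 4.2 there. (All our references to \cite{KT} are to the arXiv version.) Hypothesis (1.9) of \cite{KT} asks that $\liminf_*p_k^0>0$ on $\Omega_0$ and that the sets $\{p^0_k>0\}$ keep a positive distance from $\Omega_0^c$. Read literally, these two requirements conflict on $\partial\Omega_0$. They imply (I2) and (I3), which are the properties used in \cite[Section 7]{KT}.

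\subsection*{Main result}
Solutions of \eqref{model} are taken to be bounded on each strip $\rr^d\times[0,T]$. They may be classical or distributional. A discontinuous solution is identified with its representative along trajectories; see Definition \ref{def:sol}.

\begin{thm}\label{main}
Assume \eqref{G}, let $\Omega_0$ be compact with $|\partial\Omega_0|=0$, and let $(p_k,n_k,W_k)$ solve \eqref{model} with data satisfying {\rm(I1)--(I3)}. There is a solution $(p_\infty,n_\infty,W_\infty)$ of \eqref{system} with data \eqref{limitdata} such that, along a subsequence and with $\Gamma:=\partial\{n_\infty>0\}$:
\begin{itemize}
\item[(a)] $W_k\to W_\infty$ in $L^\infty((\tau,T),W^{2,q}_{loc}(\rr^d))$ for $0<\tau<T<\infty$ and $1\leq q<\infty$. This holds with $\tau=0$ if and only if
\begin{equation}\label{prepared}
p_k^0\to p^0_\infty\quad\text{in }L^1_{loc}(\rr^d).
\end{equation}
\item[(b)] $p_k\to p_\infty$ locally uniformly on $(\rr^d\times(0,\infty))\setminus\Gamma$.
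\item[(c)] $n_k\to n_\infty$ locally uniformly on $(\rr^d\times(0,\infty))\setminus\Gamma$.
\end{itemize}
The set $\Gamma$, and each of its time slices, has Lebesgue measure zero.
\end{thm}

\subsubsection*{The initial time}
This is \cite[Theorem 1.1]{KT}, with one necessary correction. Part (a) is printed there with $\tau=0$, although the accompanying discussion allows an initial layer. By the ``only if'' statement, the two cannot be combined. For instance, if $\Omega_0$ is a closed ball, then $p_k^0=\frac12H(0)\chi_{\Omega_0}$ satisfies (I1)--(I3) but not \eqref{prepared}, because $p^0_\infty\geq H(0)$ on $\Omega_0$. (For the existence of solutions with these data when $d=1$, see \cite{DS}.) Thus we prove (a) on $(0,T)$ in every case in which it is true.

\subsubsection*{Relationship to earlier work}
The proof in \cite{KT} first takes a locally uniform limit of the $W_k$, appealing to estimates of \cite{PV} on their time derivatives. It then develops a comparison theorem for viscosity solutions of transport equations with rough coefficients, together with a theory of generalized set flows. Separate barriers control the positive region, the zero region, the initial time and the value of the pressure. We use none of these steps, and no result of \cite{KT} or \cite{PV}.

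Several ideas do come from those papers. Equation \eqref{pressure}, the bound $H'<1$, and the use of trajectories to locate the zero set of $p_k$ are in \cite{PV}. Both papers describe the limiting tumor as the image of $\Omega_0$ under a flow. The log-Lipschitz bound on the velocity and the passage from (b) to (a) by elliptic estimates are in \cite{KT}. Our treatment of flows is the one familiar from Yudovich's theory of the Euler equations \cite{Y}, and the quantity $E$ below is a half-relaxed limit in the sense of Barles and Perthame \cite{BP}. What we add is the way the argument is closed.

\subsection*{Main ingredients}
Weak-$*$ convergence of the $p_k$ is enough to make the trajectories converge. This determines $n_\infty$ before any strong convergence is known, and the first two lines of \eqref{system} then define $W_\infty$ and $p_\infty$. Let $E(t)$ be the largest limiting error between $W_k$ and $W_\infty$ near time $t>0$. Since the pressure relaxes to $H(W_k)$, the limiting error in the pressure is at most $\theta E(t)$ off $\Gamma$. Since the potential is an average of the pressure, and $\Gamma$ has null slices,
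\[
E(t)\leq\theta E(t).
\]
So $E(t)=0$, and the potential and the pressure converge together.

\subsection*{Structure of the paper}
Section \ref{sec:flows} collects the facts about flows. Section \ref{sec:prelim} treats the ODE for the pressure and defines the limit. The inequality above is proved for $t>0$ in Section \ref{sec:positive}, and for $t=0$, under \eqref{prepared}, in Section \ref{sec:initial}. The theorem is deduced in Section \ref{sec:main}. The appendix is needed only for solutions of \eqref{model} that are not $C^1$.

\section{Flows}\label{sec:flows}

Let $\Phi_s$ be the heat kernel and $K=\int_0^\infty e^{-s}\Phi_{\nu s}\,ds$. Then $K\geq0$, $\int K=1$, and for bounded $f$ the only bounded solution of $-\nu\Delta W+W=f$ is $W=K*f$. Convolutions with $K$ are always in $x$. Since $\|D\Phi_s\|_{L^1}\leq Cs^{-1/2}$ and $\|D^2\Phi_s\|_{L^1}\leq Cs^{-1}$, we have $DK\in L^1$ and, for $0<|z|\leq1/2$,
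\begin{equation}\label{loglip}
\|DK(\cdot+z)-DK\|_{L^1}\leq C\int_0^{|z|^2}\frac{ds}{\sqrt s}+C|z|\int_{|z|^2}^\infty\frac{e^{-s}}s\,ds\leq C|z|\log\frac1{|z|}.
\end{equation}

To a Borel function $f:Q\to[0,P]$ we associate the velocity $V_f=-DK*f$. It satisfies
\begin{equation}\label{V}
|V_f|\leq M:=P\|DK\|_{L^1},\qquad|\diver V_f|=\nu^{-1}|f-K*f|\leq P/\nu,
\end{equation}
and by \eqref{loglip} it is log-Lipschitz in $x$, uniformly in $t$. For a bounded measurable field with this last property, Osgood's theorem \cite[Section 3.1]{BCD} says that through each $(x,t)\in Q$ there passes exactly one \emph{trajectory}: a Lipschitz curve $\gamma:[0,\infty)\to\rr^d$ with $\gamma(t)=x$ and $\gamma'(s)=V_f(\gamma(s),s)$ for a.e.\ $s$. We write
\[
X_f(x,t,s)=\gamma(s),\qquad Y_f(x,t)=\gamma(0).
\]

\begin{lem}\label{lem:flow}
Let $f,f_j:Q\to[0,P]$ be Borel.
\begin{enumerate}
\item If $f_j\rightharpoonup f$ weakly-$*$ in $L^\infty(Q)$ and $(x_j,t_j,s_j)\to(x,t,s)$, then $X_{f_j}(x_j,t_j,s_j)\to X_f(x,t,s)$.
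\item The map $(x,t)\mapsto(Y_f(x,t),t)$ is a homeomorphism of $Q$.
\item For Borel $\varphi\geq0$, $\int\varphi(X_f(x,t,s))\,dx\leq e^{P|t-s|/\nu}\int\varphi\,dx$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The trajectories $\gamma_j$ of $V_{f_j}$ through $(x_j,t_j)$ are $M$-Lipschitz. So every subsequence has a further one converging locally uniformly to a curve $\gamma$ with $\gamma(t)=x$. In the identity
\[
\gamma_j(b)-\gamma_j(0)=-\int_0^b\!\!\int DK(\gamma_j(r)-z)\,f_j(z,r)\,dz\,dr,
\]
the first factor converges in $L^1(\rr^d\times(0,b))$ by \eqref{loglip}, and the second converges weakly-$*$. Hence $\gamma$ is the unique trajectory of $V_f$ through $(x,t)$, and the whole sequence converges to it.

(2) By (1) with $f_j=f$, the map and its inverse $(y,t)\mapsto(X_f(y,0,t),t)$ are continuous.

(3) Extend $f$ by zero to $t<0$ and let $f_j\rightharpoonup f$ be its mollifications in $(x,t)$. For the smooth fields $V_{f_j}$ the inequality follows from \eqref{V} and Liouville's formula for the Jacobian. By (1) and Fatou's lemma it holds for $f$ when $\varphi$ is the indicator of an open set. Outer regularity extends it to Borel sets, and hence to all Borel $\varphi\geq0$.
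\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The pressure along a trajectory}
Section \ref{sec:flows} applies on each strip $\rr^d\times[0,T]$ with any bound in place of $P$, so the following definition makes sense.

\begin{defn}\label{def:sol}
Let $n_k\geq0$ be Borel and bounded on each strip, and put $p_k=\frac k{k-1}n_k^{k-1}$ and $W_k=K*p_k$. We call this triple a \emph{solution} of \eqref{model} if, for each trajectory $\gamma$ of $-DW_k$, the function $u(t)=p_k(\gamma(t),t)$ is locally Lipschitz on $[0,\infty)$ and
\begin{equation}\label{ode}
u'=\lambda_k\,u\,(w-F(u))\quad\text{a.e.},\qquad\text{where }w(t)=W_k(\gamma(t),t).
\end{equation}
\end{defn}

For a $C^1$ solution this is just \eqref{pressure}. Appendix \ref{app} shows that a distributional solution has this property after a change on a null set, and that no change is needed if it is continuous.

\begin{lem}\label{lem:ode}
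We have $0\leq p_k,W_k\leq P$ on $Q$. Let $u$ and $w$ be as in \eqref{ode}. If $u(0)=0$, then $u\equiv0$. If $u(0)\geq a$ with $0<a\leq H(0)$, then for all $c\in\rr$ and $0\leq s\leq t$,
\begin{equation}\label{relax}
|u(t)-H(c)|\leq e^{-\lambda_ka(t-s)}\,|u(s)-H(c)|+\theta\sup_{[s,t]}|w-c|.
\end{equation}
\end{lem}

\begin{proof}
On bounded intervals $|u'|\leq C_ku$, so $u(0)=0$ implies $u\equiv0$. Since $w=F(H(w))$ and $F'\geq1$, we can rewrite \eqref{ode} as
\[
u'=\mu\,(H(w)-u),\qquad\mu:=\lambda_ku\int_0^1F'\big(u+\sigma(H(w)-u)\big)\,d\sigma\geq\lambda_ku\geq0.
\]
Solving this linear equation gives
\begin{equation}\label{average}
u(t)=e^{-\int_s^t\mu}\,u(s)+\int_s^t\mu(r)\,e^{-\int_r^t\mu}\,H(w(r))\,dr.
\end{equation}
The weights are nonnegative and have total mass one. Thus $u(t)$ is an average of $u(s)$ and of the values of $H(w)$ on $[s,t]$.

Let $S=\sup_{\rr^d\times[0,T]}p_k$. Then $0\leq W_k\leq S$ on this strip, and \eqref{average} with $s=0$ gives $S\leq\max\{P,H(S)\}$. By \eqref{H}, $H(S)<S$ if $S>P_M$. Hence $S\leq P$.

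If $u(0)\geq a$, then $u\geq a$ at all times, by \eqref{average} and $H(w)\geq H(0)\geq a$. So $\mu\geq\lambda_ka$. Subtracting $H(c)$ from \eqref{average} and using $|H(w)-H(c)|\leq\theta|w-c|$ gives \eqref{relax}.
\end{proof}

\subsection{Definition of the limit}
Pass to a subsequence along which $p_k$ converges weakly-$*$ in $L^\infty(Q)$ to a Borel function $f:Q\to[0,P]$. This is the subsequence in Theorem \ref{main}. Write $Y_k=Y_{p_k}$ and $Y=Y_f$, and define
\[
n_\infty(x,t):=\chi_{\Omega_0}(Y(x,t)).
\]
By Lemma \ref{lem:flow}(2), the boundary of $\{n_\infty>0\}$ in $Q$ is $\Gamma=\{(x,t):Y(x,t)\in\partial\Omega_0\}$, and its slice $\Gamma_t$ is the boundary of $\{n_\infty(\cdot,t)>0\}$. By Lemma \ref{lem:flow}(3),
\begin{equation}\label{null}
|\Gamma_t|\leq e^{Pt/\nu}|\partial\Omega_0|=0\qquad\text{for all }t\geq0.
\end{equation}

\begin{lem}\label{lem:limit}
For each $t\geq0$ there is a unique bounded function $W_\infty(\cdot,t)$ with
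\begin{equation}\label{fixed}
W_\infty=K*p_\infty,\qquad p_\infty:=H(W_\infty)\,n_\infty.
\end{equation}
We have $0\leq W_\infty,p_\infty\leq P$. Moreover, $W_\infty$ is continuous on $Q$, $p_\infty$ is continuous on $Q\setminus\Gamma$, and $t\mapsto p_\infty(\cdot,t)$ is continuous from $[0,\infty)$ to $L^1_{loc}(\rr^d)$.
\end{lem}

\begin{proof}
By \eqref{H}, the map $W\mapsto K*(H(W)n_\infty(\cdot,t))$ is a $\theta$-contraction of the bounded continuous functions, and it preserves the condition $0\leq W\leq P$. This gives existence, uniqueness and the bounds. Comparing the fixed points at two times, we find
\[
(1-\theta)\,\|W_\infty(\cdot,s)-W_\infty(\cdot,t)\|_{L^\infty}\leq P\,\|K*\chi_{A_{s,t}}\|_{L^\infty},\qquad A_{s,t}:=\{n_\infty(\cdot,s)\neq n_\infty(\cdot,t)\}.
\]
The function $n_\infty$ is locally constant off $\Gamma$, and $n_\infty(\cdot,s)$ is supported within distance $Ms$ of $\Omega_0$. By \eqref{null} and dominated convergence, $|A_{s,t}|\to0$ as $s\to t$. Since $K\in L^1$, the right-hand side above tends to zero. So $W_\infty$ is continuous, and the claims about $p_\infty$ follow, again by \eqref{null}.
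\end{proof}

Since $Y(x,0)=x$, the triple $(p_\infty,n_\infty,W_\infty)$ takes the values \eqref{limitdata} at $t=0$. By construction it satisfies the first two lines of \eqref{system}.

\section{Convergence at positive times}\label{sec:positive}

For $t\geq0$ define
\[
E(t):=\sup\Big\{\limsup_{k\to\infty}|W_k(x_k,t_k)-W_\infty(x,t)|\ :\ x\in\rr^d,\ (x_k,t_k)\to(x,t)\text{ in }Q\Big\}\in[0,P].
\]
Because $|DW_k|\leq M$, the supremum is unchanged if we allow only $x_k=x$.

\begin{lem}\label{lem:pressure}
Let $(x_k,t_k)\to(x,t)\in Q\setminus\Gamma$.
\begin{enumerate}
\item If $n_\infty(x,t)=0$, then $p_k(x_k,t_k)=0=p_\infty(x,t)$ for all large $k$.
\item If $n_\infty(x,t)=1$ and $t>0$, then $\limsup_k|p_k(x_k,t_k)-p_\infty(x,t)|\leq\theta E(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_k$ be the trajectory of $-DW_k$ through $(x_k,t_k)$. By Lemma \ref{lem:flow}(1), $\gamma_k(0)\to y:=Y(x,t)$, and $y\notin\partial\Omega_0$.

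In case (1), $y\notin\Omega_0$. By (I3), $p_k^0(\gamma_k(0))=0$ for large $k$, and Lemma \ref{lem:ode} gives the claim.

In case (2), $y$ is an interior point of $\Omega_0$. By (I2) there is $a\in(0,H(0)]$ with $p_k^0(\gamma_k(0))\geq a$ for large $k$. Take $c=W_\infty(x,t)$, so that $H(c)=p_\infty(x,t)$. The interval $I_k=[t_k-k^{-1/2},t_k]$ lies in $[0,\infty)$ for large $k$, and \eqref{relax} on this interval gives
\[
|p_k(x_k,t_k)-p_\infty(x,t)|\leq Pe^{-a\lambda_k/\sqrt k}+\theta\sup_{r\in I_k}|W_k(\gamma_k(r),r)-W_\infty(x,t)|.
\]
The first term tends to zero. For any choice of $r_k\in I_k$ we have $(\gamma_k(r_k),r_k)\to(x,t)$, since $\gamma_k$ is $M$-Lipschitz. So the upper limit of the second term is at most $\theta E(t)$.
\end{proof}

\begin{prop}\label{prop:E}
$E(t)=0$ for every $t>0$.
\end{prop}

\begin{proof}
Let $x\in\rr^d$ and $t_k\to t$. Then
\begin{equation}\label{mean}
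|W_k(x,t_k)-W_\infty(x,t)|\leq\int K(x-z)\,|p_k(z,t_k)-p_\infty(z,t)|\,dz.
\end{equation}
The second factor is bounded by $P$. By Lemma \ref{lem:pressure} and \eqref{null}, its upper limit is at most $\theta E(t)$ for a.e.\ $z$. As $\int K=1$, Fatou's lemma shows that the upper limit of the left-hand side is at most $\theta E(t)$. Taking the supremum over $x$ and $(t_k)$ gives $E(t)\leq\theta E(t)$. Since $\theta<1$ and $E(t)$ is finite, $E(t)=0$.
\end{proof}

\section{Limiting behavior at the initial time}\label{sec:initial}

This section is used only for the case $\tau=0$ of part (a). The pressure now has no time to relax, and \eqref{prepared} replaces the exponential factor in \eqref{relax}.

\begin{prop}\label{prop:initial}
Assume \eqref{prepared}. Then $E(0)=0$, and $p_k(\cdot,t_k)\to p^0_\infty$ in $L^1_{loc}$ whenever $t_k\to0$.
\end{prop}

\begin{proof}
Let $t_k\to0$ and put $e_k(z)=|p_k^0-p^0_\infty|(Y_k(z,t_k))\in[0,P]$. Since $|Y_k(z,t_k)-z|\leq Mt_k$, Lemma \ref{lem:flow}(3) and \eqref{prepared} give $e_k\to0$ in $L^1_{loc}$. As the $e_k$ are uniformly bounded, also $K*e_k\to0$ pointwise. We claim that
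\begin{equation}\label{zero}
\limsup_{k\to\infty}\Big(|p_k(z,t_k)-p^0_\infty(z)|-e_k(z)\Big)\leq\theta E(0)\qquad\text{for }z\notin\partial\Omega_0.
\end{equation}
For $z\notin\Omega_0$ this follows from Lemma \ref{lem:pressure}(1). For $z$ in the interior of $\Omega_0$, let $\gamma_k$ be the trajectory through $(z,t_k)$. By (I2), for large $k$ we may use \eqref{relax} on $[0,t_k]$ with $c=W_\infty(z,0)$. This yields
\[
|p_k(z,t_k)-p^0_\infty(z)|\leq e_k(z)+|p^0_\infty(\gamma_k(0))-p^0_\infty(z)|+\theta\sup_{r\in[0,t_k]}|W_k(\gamma_k(r),r)-W_\infty(z,0)|,
\]
and \eqref{zero} follows because $p^0_\infty$ is continuous at $z$.

Now subtract $K*e_k(x)$ from both sides of \eqref{mean} with $t=0$. Fatou's lemma and \eqref{zero} give $E(0)\leq\theta E(0)$, so $E(0)=0$. Then \eqref{zero} says that $(|p_k(\cdot,t_k)-p^0_\infty|-e_k)^+\to0$ a.e., and dominated convergence finishes the proof.
\end{proof}

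\section{Proof of the main result}\label{sec:main}

The statement about the measure of $\Gamma$ is \eqref{null} together with Fubini's theorem. Recall that $v_k$ converges locally uniformly to a continuous function $v$ if and only if $v_k(\zeta_k)\to v(\zeta)$ whenever $\zeta_k\to\zeta$ in the domain.

\begin{proof}[Proof of parts (b) and (c)]
Both $p_\infty$ and $n_\infty$ are continuous off $\Gamma$. Let $(x_k,t_k)\to(x,t)\notin\Gamma$ with $t>0$. Lemma \ref{lem:pressure} and Proposition \ref{prop:E} give $p_k(x_k,t_k)\to p_\infty(x,t)$, which is (b). If $n_\infty(x,t)=0$, then $n_k(x_k,t_k)=0$ for large $k$, by Lemma \ref{lem:pressure}(1). If $n_\infty(x,t)=1$, then $p_\infty(x,t)\geq H(0)>0$, and so
\[
n_k(x_k,t_k)=\Big(\frac{k-1}k\,p_k(x_k,t_k)\Big)^{1/(k-1)}\to1.\qedhere
\]
\end{proof}

\begin{proof}[Proof that the limit solves \eqref{system}]
Only the transport equation remains. By (b), $p_k\to p_\infty$ a.e., so $f=p_\infty$ a.e. Hence the trajectories of $V_f$ are those of $V:=-DW_\infty$. By Lemma \ref{lem:flow}(2), the semicontinuous envelopes of $n_\infty$ are
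\[
(n_\infty)^*=(\chi_{\Omega_0})^*\circ Y,\qquad(n_\infty)_*=(\chi_{\Omega_0})_*\circ Y.
\]
They are constant along trajectories and equal the envelopes of $\chi_{\Omega_0}$ at $t=0$.

We check the subsolution property in the form of \cite[Definition 2.2]{KT}. Suppose that $(n_\infty)^*+\int_0^tb-\phi$ has a local maximum at $(x_0,t_0)$, where $t_0>0$, $\phi\in C^1$ and $b\in L^1$. Let $g$ be continuous, with $g(x,t,\xi)+b(t)\leq V(x,t)\cdot\xi$ near $(x_0,t_0,D\phi(x_0,t_0))$ for a.e.\ $t$. We must show that $\phi_t+g(\cdot,\cdot,D\phi)\leq0$ at $(x_0,t_0)$. Along the trajectory through $(x_0,t_0)$, maximality gives, for small $\delta>0$,
\[
0\leq\int_{t_0-\delta}^{t_0}\big(b-\phi_t-V\cdot D\phi\big)\,dt\leq-\int_{t_0-\delta}^{t_0}\big(\phi_t+g(\cdot,\cdot,D\phi)\big)\,dt.
\]
Divide by $\delta$ and let $\delta\to0$. The same argument at a local minimum, with the inequalities reversed, shows that $(n_\infty)_*$ is a supersolution.
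\end{proof}

\begin{proof}[Proof of part (a)]
Suppose that $\tau>0$, or that $\tau=0$ and \eqref{prepared} holds. Let $t_k\to t$ in $[\tau,T]$. Then $p_k(\cdot,t_k)\to p_\infty(\cdot,t)$ in $L^1_{loc}$. For $t>0$ this follows from (b), \eqref{null} and dominated convergence, and for $t=0$ it is Proposition \ref{prop:initial}. By Lemma \ref{lem:limit}, $p_\infty(\cdot,t_k)$ has the same limit. Since $[\tau,T]$ is compact and the pressures are bounded,
\[
\sup_{t\in[\tau,T]}\|p_k(\cdot,t)-p_\infty(\cdot,t)\|_{L^q(B_{2R})}\to0\qquad\text{for all }R>0,\ q<\infty.
\]
Also $E=0$ on $[\tau,T]$, so $W_k\to W_\infty$ uniformly on $B_{2R}\times[\tau,T]$. For $1<q<\infty$, the interior estimate \cite[Theorem 9.11]{GT} gives, at each time,
\[
\|W_k-W_\infty\|_{W^{2,q}(B_R)}\leq C(d,q,\nu,R)\big(\|p_k-p_\infty\|_{L^q(B_{2R})}+\|W_k-W_\infty\|_{L^q(B_{2R})}\big).
\]
This proves the convergence for $q>1$, and hence for $q=1$.

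Conversely, suppose that the convergence holds with $\tau=0$. Applying $1-\nu\Delta$, we get
\[
\ep_k:=\esssup_{0<t<T}\|p_k(\cdot,t)-p_\infty(\cdot,t)\|_{L^1(B_R)}\to0.
\]
Fix $k$ and let $t\to0$. By \eqref{ode}, $|p_k(x,t)-p_k^0(Y_k(x,t))|\leq C_kt$. Moreover, $\varphi(Y_k(\cdot,t))\to\varphi$ in $L^1_{loc}$ for every bounded Borel $\varphi$. This is clear for continuous $\varphi$, and follows in general by approximation and Lemma \ref{lem:flow}(3). So $p_k(\cdot,t)\to p_k^0$ in $L^1_{loc}$, while $p_\infty(\cdot,t)\to p^0_\infty$ by Lemma \ref{lem:limit}. Therefore $\|p_k^0-p^0_\infty\|_{L^1(B_R)}\leq\ep_k$, which gives \eqref{prepared}.
\end{proof}

\appendix
\section{Distributional solutions}\label{app}

We recall the standard argument showing that Definition \ref{def:sol} loses no generality. Fix $k$ and drop it from the notation. Let $n\geq0$ be a Borel distributional solution of \eqref{model}, bounded on strips, with bounded Borel datum $n^0\geq 0$. Put $V=-DW$ and $\gamma_y(t)=X_p(y,0,t)$. With $V\cdot Dn:=\diver(nV)-n\diver V$, the equation reads
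\[
\partial_tn+V\cdot Dn=h:=\nu^{-1}n\,(W-F(p)).
\]
Let $\eta_\ep$ be a mollifier in $x$. The commutator lemma \cite[Lemma II.1]{DL} states that if $n$ is bounded and $V\in L^1((0,T),W^{1,1}_{loc})$, then $(V\cdot Dn)*\eta_\ep-V\cdot D(n*\eta_\ep)\to0$ in $L^1((0,T),L^1_{loc})$. Our $V$ qualifies, by elliptic regularity. Thus $n^\ep=n*\eta_\ep$, which has a representative that is Lipschitz on strips, satisfies $h^\ep:=\partial_tn^\ep+V\cdot Dn^\ep\to h$ in $L^1_{loc}(Q)$.

By Lemma \ref{lem:flow}(3), composition with $(y,t)\mapsto(\gamma_y(t),t)$ preserves equality a.e.\ and convergence in $L^1_{loc}(Q)$. We may therefore apply the chain rule to $n^\ep$ along a.e.\ trajectory and let $\ep\to0$, to obtain
\[
n(\gamma_y(t),t)=n^0(y)+\int_0^th(\gamma_y(s),s)\,ds\qquad\text{for a.e.\ }(y,t).
\]
Hence $n(\gamma_y(t),t)=N(y,t)$ a.e., where $N(y,\cdot)$ is defined for every $y$ by
\[
\partial_tN=\nu^{-1}N\Big(W(\gamma_y(t),t)-F\big(\tfrac k{k-1}N^{k-1}\big)\Big),\qquad N(y,0)=n^0(y).
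\]
The right-hand side is locally Lipschitz in $N\geq0$, vanishes at $N=0$, and is at most $C_TN$ for $t\leq T$. So $N$ is unique, nonnegative, Borel and bounded on strips.

Set $\tilde n(x,t)=N(Y_p(x,t),t)$. Then $\tilde n=n$ a.e. The two functions have the same potential for a.e.\ $t$, and so the same trajectories. The equation for $N$ is then \eqref{ode} for the pressure of $\tilde n$. Finally, if $n$ is continuous on $Q$ and $n^0=n(\cdot,0)$, then $N$ and $\tilde n$ are continuous, and $\tilde n=n$ everywhere.

\end{document}
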